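\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Stable and Unstable Rotating Tori in Supermembrane and Matrix Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lightcone membrane and the Matrix model possess toroidal solutions which
rotate in several orthogonal planes. Axenides, Floratos and Perivolaropoulos
showed that the six dimensional ones are radially stable. We obtain the
characteristic polynomial of every bosonic fluctuation mode, for arbitrary
radii and winding vectors. We prove that every six dimensional torus of this
type which closes in the longitudinal direction is exponentially unstable. So
are all the four dimensional ones and the eight dimensional Hoppe-Nicolai
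torus. A torus which winds the longitudinal direction can nevertheless be free
of exponentially growing modes. We exhibit a six dimensional family with this
property and determine its window of stability exactly. Both the instabilities
and the interior of the stable window carry over to bound states of $N$ $D_0$
branes for all sufficiently large $N$.
\end{abstract}

\maketitle

\section{Introduction}

A semiclassical treatment of membranes in M-theory starts from classical
solutions of finite energy whose small oscillations have real frequencies. In
flat space a compact membrane contracts under its own tension, and the simplest
way to hold it open is to let it rotate. The same mechanism produces extended
bound states of $D_0$ branes in the Matrix model.

Axenides, Floratos and Perivolaropoulos \cite{AFP} constructed a large family
of tori which are supported in this way, and showed that in six dimensions
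their radii oscillate stably. The radial perturbations form only one of
infinitely many Fourier sectors. Whether such a torus keeps its shape is
decided by all the others.

In this work we treat all the sectors. The outcome depends on whether the
longitudinal coordinate $X^-$ is single valued on the membrane, a property
which the radial spectrum does not detect. When it is single valued we call the
torus \emph{closed}.

In Section II we review earlier work and reduce each Fourier sector of a
membrane rotating in $k$ planes to an explicit $k\times k$ determinant.

In Section III we prove that every closed torus of the six dimensional family
is unstable, whatever its winding vectors. We prove the same for all tori
rotating in two planes and for the Hoppe-Nicolai torus.

In Section IV we find six dimensional tori which wind $X^-$ and are stable in
every sector. One of them is
\be
(Z_1,Z_2,Z_3)=\left(\sqrt2\,e^{i(t+\sigma_1)},\ \sqrt2\,e^{i(t-\sigma_1)},\
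e^{i(2t+\sigma_2)}\right).
\ee
It lies in a one parameter family for which we give a necessary and sufficient
condition of stability.

In Section V we extend these results to the Matrix model at large finite $N$.
We end with the questions that remain open.

\section{Rotating Tori and Their Fluctuations}

Rotating spherical and toroidal membranes were found by Hoppe and Nicolai
\cite{HN}. Their analogues in the Matrix model \cite{dWHN,BFSS} were given by
Hoppe \cite{H}; see also \cite{AH}. The tori with arbitrary radii and winding
vectors are those of \cite{AFP}. Brugues, Rojo and Russo \cite{BRR} studied
them outside the lightcone gauge, and obtained the constraint (\ref{closed})
below together with the energies and spins.

More is known about stability for spherical topology. Harmark and Savvidy
\cite{HS} examined the lowest modes of the rotating ellipsoid. The round sphere
has real frequencies in all multipoles \cite{sphere}, while a numerical study
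of the anisotropic ellipsoid found unstable ones \cite{quad}. We take from
these works the use of the corotating frame and of the gauge zero modes.
Blaschke and Steinacker \cite{BS} computed fluctuation determinants for related
noncompact backgrounds $R^4\times T^2$ of the IIB matrix model and left their
stability open. For the compact tori we know of no stability result beyond the
radial one of \cite{AFP}.

Let $Z_a=X_a+iX_{a+k}$ and $Z_{-a}=Z_a^\dagger$ for $a=1,\dots,k$. Capital
indices run over $\pm1,\dots,\pm k$. The lightcone equations of motion and the
Gauss constraint are
\be\label{eom}
\ddot Z_I=\frac12\sum_J\{Z_{-J},\{Z_J,Z_I\}\},\qquad
\sum_I\{\dot Z_{-I},Z_I\}=0 .
\ee
For the membrane the bracket is the Poisson bracket, and we use the basis
$f_n=e^{i(n^1\sigma_1+n^2\sigma_2)}$, $n\in\mathbb Z^2$. For the Matrix model
we rescale time so that $\{A,B\}=\frac{N}{2\pi i}[A,B]$, and $f_n$ is the clock
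and shift basis of \cite{FFZ}. In both cases $f_n^\dagger=f_{-n}$ and
\be\label{alg}
\{f_m,f_n\}=-\sn{m\times n}f_{m+n},\qquad
\sn{x}=\begin{cases}x&\text{for the membrane},\\
\frac N\pi\sin\frac{\pi x}{N}&\text{for }N\times N\text{ matrices}.\end{cases}
\ee
The rotating tori are
\be\label{sol}
Z_a=R_a e^{i\omega_a t}f_{n_a},\qquad \omega_a^2=\Delta(n_a),\qquad
\Delta(n)\equiv\sum_{b=1}^k R_b^2\sn{n_b\times n}^2 .
\ee
We assume that $R_a>0$ and that the $n_a$ are nonzero and not all parallel.
Replacing $Z_a$ by $Z_a^\dagger$ where necessary, we take $\omega_a>0$. We set
$R_{-a}=R_a$, $n_{-a}=-n_a$ and $\omega_{-a}=-\omega_a$. A common rescaling of
the radii rescales all frequencies and has no effect on stability.

The longitudinal coordinate of the membrane is recovered from
$\partial_\alpha X^-\propto\sum_i\dot X_i\partial_\alpha X_i$. On a torus its
single valuedness is a global condition, additional to the Gauss constraint
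\cite{dWMN}. The solution (\ref{sol}) is closed precisely when
\be\label{closed}
\sum_{a=1}^k R_a^2\,\omega_a\, n_a=0 ,
\ee
which is the constraint of \cite{BRR}. Otherwise $X^-$ is linear in $\sigma$
and the membrane winds the longitudinal direction. The family of \cite{AFP}
contains solutions of both kinds.

We now linearize. We complexify the $\delta X_i$, so that the $2k$ variations
$\delta Z_I$ are independent, and write
\be\label{pert}
\delta Z_I=\alpha_I\,e^{i(\omega_I+\lambda)t}f_{n_I+p}.
\ee
Here $p\in\mathbb Z^2$ for the membrane and $-N/2<p_1,p_2\le N/2$ for matrices.
The sectors labelled by $p$ decouple and exhaust all perturbations of the
$Z_I$. Put $d_{IJ}=n_I\times n_J$ and $m_I=n_I\times p$. Varying the three
factors in (\ref{eom}) gives
\be
(\lambda+\omega_I)^2\alpha_I=\Delta(n_I+p)\alpha_I+\frac12\sum_JR_IR_J
\Big(\sn{d_{IJ}+m_I}\sn{d_{IJ}-m_J}+\sn{d_{IJ}}\sn{d_{IJ}+m_I-m_J}\Big)\alpha_J.
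\ee
Since $\sn{d+x}\sn{d+y}=\sn d\sn{d+x+y}+\sn x\sn y$, this is
$L(\lambda)\alpha=0$ with the symmetric matrix
\be\label{L}
L_{IJ}=\left[\Delta(n_I+p)-(\lambda+\omega_I)^2\right]\delta_{IJ}
+R_IR_J\sn{d_{IJ}}\sn{d_{IJ}+m_I-m_J}-\tfrac12 g_Ig_J,\qquad
g_I=R_I\sn{m_I}.
\ee
The remaining transverse directions have $\lambda^2=\Delta(p)\ge0$.

As in \cite{AFP,sphere,quad}, we call a solution \emph{stable} if all the
frequencies $\lambda$ are real. This permits the polynomial drift which is
always present because of boosts and of neighbouring solutions with other
periods. Nonreal roots of $\det L$ come in conjugate pairs, so each pair gives
an exponentially growing mode.

For $p=0$ one finds $\det L=(-\lambda^2)^k\det({\cal M}-\lambda^2)$, where
${\cal M}_{ab}=4\omega_a^2\delta_{ab}+2R_aR_b\sn{d_{ab}}^2$. This is the radial
matrix of \cite{AFP}. The sector is stable by their argument, namely
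\be
\xi^T{\cal M}\xi=4\sum_{a<b}\sn{d_{ab}}^2
\left(R_b^2\xi_a^2+R_aR_b\xi_a\xi_b+R_a^2\xi_b^2\right)\ge0 .
\ee

Let now $\Delta(p)>0$, which for the membrane holds for every $p\ne0$. The
vector $g$ is then nonzero. It represents the gauge transformation
$\delta Z_I=\{f_p,Z_I\}$, so that $L(0)g=0$. With
$\Omega={\rm diag}(\omega_I)$ we have
\be\label{gauge}
L(\lambda)g=-\lambda(\lambda+2\Omega)g,\qquad g^T\Omega g=0 .
\ee
The linearized Gauss constraint is $g^T(\lambda+2\Omega)\alpha=0$. By
(\ref{gauge}) every mode with $\lambda\neq0$ obeys it, and so every growing
mode is physical. A mode with $p\neq0$ also leaves the periods of $X^-$
unchanged to first order. We remove the gauge direction by a Schur complement:
\be\label{K}
\det L=-\lambda^2E_p(\lambda),\qquad E_p=\det K_p,\qquad
K_p(\lambda)=L(\lambda)\big|_{g^\perp}+\frac{4\,(\Omega g)(\Omega g)^T}{g^Tg},
\ee
where the restriction is that of a quadratic form. The polynomial $E_p$ has
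leading term $-\lambda^{4k-2}$, and its roots are the physical frequencies.

For the membrane $E_p$ has a compact form. Introduce the scalar product
\be
u\cdot v=\sum_aR_a^2(n_a\times u)(n_a\times v),\qquad\text{of determinant}\quad
h=\sum_{a<b}R_a^2R_b^2d_{ab}^2>0,
\ee
and define
\be\label{defs}
q=p\cdot p-\lambda^2,\qquad \beta_a=n_a\cdot p-\omega_a\lambda,\qquad
G_{ab}=n_a\cdot n_b-\omega_a\omega_b,\qquad
\Pi_{ab}=\delta_{ab}-\frac{R_aR_bG_{ab}}{h}.
\ee
Note that $G_{aa}=0$. We claim that
\be\label{M}
E_p(\lambda)=\frac{\det M}{q},\qquad
M_{ab}=q^2\delta_{ab}+\Pi_{ab}\left(2qG_{ab}-4\beta_a\beta_b\right).
\ee
Indeed, in the variables $(\alpha_a\pm\alpha_{-a})/\sqrt2$ the matrix (\ref{L})
becomes
\be
L=\begin{pmatrix}q\delta_{ab}+2R_aR_bd_{ab}^2&2B\\
2B^T&q-\gamma\gamma^T\end{pmatrix},\qquad
B_{ab}=\beta_a\delta_{ab}+R_aR_bm_ad_{ab},\qquad \gamma_a=R_am_a .
\ee
The lower block has determinant $-\lambda^2q^{k-1}$ and inverse
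$q^{-1}(1-\gamma\gamma^T/\lambda^2)$. Moreover
$(B\gamma)_a=-\lambda\omega_a\gamma_a$. Hence $q$ times the Schur complement of
the lower block equals
\be\label{schur}
(q^2-4\beta_a^2)\delta_{ab}+R_aR_b\left[2qd_{ab}^2
-4d_{ab}(m_a\beta_b-m_b\beta_a)-4m_am_bG_{ab}\right].
\ee
Lagrange's identity
$h(u\times v)(u'\times v')=(u\cdot u')(v\cdot v')-(u\cdot v')(v\cdot u')$ and
the relation $m_an_b-m_bn_a=d_{ab}\,p$ give
\be
\begin{gathered}
h\,d_{ab}^2=-G_{ab}(G_{ab}+2\omega_a\omega_b),\qquad
h\,m_am_b=(n_a\cdot n_b)(p\cdot p)-(n_a\cdot p)(n_b\cdot p),\\
h\,d_{ab}(m_a\beta_b-m_b\beta_a)=h\,d_{ab}^2\;p\cdot p
+\lambda G_{ab}(\omega_a\,n_b\cdot p+\omega_b\,n_a\cdot p).
\end{gathered}
\ee
The square bracket in (\ref{schur}) is therefore
$G_{ab}(4\beta_a\beta_b-2qG_{ab})/h$. Thus (\ref{schur}) equals $M_{ab}$, which
proves (\ref{M}).

We shall locate the roots with two classical tests. The first comes from the
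theory of overdamped systems \cite{Duffin}, and the second is a form of
Laguerre's inequality.

\emph{Positivity test. If $K_p(\lambda_0)$ is positive definite for one real
$\lambda_0$, all roots of $E_p$ are real. For the membrane such a $\lambda_0$
exists whenever $q>0$ and $M>0$ at some real $\lambda$.}

To see this let $K_p(\lambda)v=0$ with $v\ne0$. The function
$z\mapsto v^\dagger K_p(z)v$ is a real quadratic with negative leading
coefficient, and it is positive at $\lambda_0$. Its roots are therefore real,
and $\lambda$ is one of them. For the second statement we may assume by
continuity that $\lambda\ne0$. The block $q-\gamma\gamma^T$ has one negative
and $k-1$ positive eigenvalues, and its Schur complement $M/q$ is positive.
Thus $L$ has one negative and $2k-1$ positive eigenvalues. Since $g^TLg<0$, it
follows that $K_p>0$.

\emph{Minimum test. Suppose that a real polynomial $F$ has no zero on a closed
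interval, and that $|F|$ is smaller at some interior point than at both ends.
Then $F$ has nonreal roots.}

Indeed, if all the roots $s_j$ were real, then
$(\log|F|)''=-\sum_j(s-s_j)^{-2}$ would make $\log|F|$ concave on the interval.

\section{Closed Toroidal Membranes and Instability}

Our first result is the following.

\emph{Every closed membrane (\ref{sol}) with $k=3$ is unstable. If the planes
are ordered so that $\omega_1\ge\omega_2\ge\omega_3$, a growing mode occurs at}
\be\label{modes}
p=n_2-n_1-n_3\quad\text{if }\omega_1^2\le21\,\omega_3^2,\qquad\qquad
p=4n_3\quad\text{if }\omega_1^2\ge21\,\omega_3^2 .
\ee

We begin by showing that closure fixes the angles between the winding vectors.
Let $u_a=n_a/\omega_a$, which are unit vectors, and $\mu_a=R_a^2\omega_a^2/h$.
In an orthonormal frame the definition of the scalar product reads
$|v|^2=\sum_a\mu_a\det(u_a,v)^2$. This is equivalent to
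$\sum_a\mu_au_au_a^T=1$, and in particular $\sum_a\mu_a=2$. Condition
(\ref{closed}) is $\sum_a\mu_au_a=0$. The $3\times3$ matrix with rows
$\sqrt{\mu_a}\,(u_a,1/\sqrt2)$ therefore has orthonormal columns, and hence
orthonormal rows. We conclude that $\mu_a=2/3$ and $u_a\cdot u_b=-1/2$ for
$a\ne b$. Consequently
\be
\Pi_{ab}=1,\qquad G=-\tfrac32A,\qquad A_{ab}=\omega_a\omega_b(1-\delta_{ab}).
\ee

We parametrize $p=\sum_ay_au_a$ and $\lambda=\sum_ay_a$, and put
\be
x_a=\frac{y_a}{\omega_a},\qquad w=\sum_{a<b}y_ay_b=\tfrac12x^TAx,\qquad
S_2=\sum_{a<b}\omega_a^2\omega_b^2,\qquad S_3=\omega_1^2\omega_2^2\omega_3^2 .
\ee
Then $q=-3w$ and $\beta=-\frac32Ax$, so that $M=9[\,w(w+A)-(Ax)(Ax)^T]$. We have
\be
A^3=S_2A+2S_3,\qquad \det(w+A)=w^3-S_2w+2S_3,\qquad
{\rm adj}(w+A)=w^2-wA+A^2-S_2 .
\ee
The formula for the determinant of a rank one perturbation now gives
\be\label{F}
E_p=-243\,w^2F,\qquad F=w^3-w\left(|Ax|^2-S_2\right)+2S_3\left(|x|^2-1\right),
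\ee
where $|\cdot|^2$ is the sum of the squares of the three components. For the
mode $p=\sum_aj_an_a$ we have $y_a=j_a\omega_a+s$ and
$\lambda=\sum_aj_a\omega_a+3s$. It suffices to show that the sextic $F(s)$ has
nonreal roots. We scale the radii so that $\omega_3=1$.

Suppose first that $\omega_1^2\le21$, and take $j=(-1,1,-1)$. Let $e_1,e_2,e_3$
be the elementary symmetric functions of $(-\omega_1,\omega_2,-1)$. Then
\be
\begin{aligned}
w&=e_2+2e_1s+3s^2,\\
w^2-|Ax|^2+S_2&=12e_3s+14e_2s^2+12e_1s^3+9s^4,\\
2S_3(|x|^2-1)&=4e_3^2+4e_2e_3s+2(e_2^2-2e_1e_3)s^2 .
\end{aligned}
\ee
These combine into
\be\label{square}
F=\left(2e_3+4e_2s+5e_1s^2+9s^3\right)^2-s^4\,T(s),\qquad
T(s)=e_1^2+21e_2+36e_1s+54s^2 .
\ee
With $\delta=\omega_1-\omega_2\in[0,4)$ we have
\be
e_1=-(1+\delta),\qquad e_2=\delta-e_3=-\omega_2-\omega_1(\omega_2-1)\le-1,
\qquad e_3=\omega_1\omega_2\ge1 .
\ee
Since $1+\delta\le\omega_1$, it follows that
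\be
T(0)\le\omega_1^2-21\le0,\qquad T(1)=\delta^2-13\delta+19-21e_3<0 .
\ee
By convexity $T<0$ on $(0,1]$. As $F(0)=4e_3^2$, we get $F>0$ on $[0,1]$.
Furthermore
\be
F'(0)=16e_2e_3<0,\qquad F(1)-F(0)=(5+4\delta)e_3+5\delta-3>0 .
\ee
The minimum test on $[0,1]$ gives nonreal roots.

Suppose next that $\omega_1^2\ge21$. We take $j=(0,0,4)$ and $s=\tau-2$, so that
$w=3\tau^2-4\tau-4$. Then (\ref{F}) reads
\be
F=w(w^2-4s^2)+(\omega_1^2+\omega_2^2)\left[2s^2-w(4\tau^2-1)\right]
+\omega_1^2\omega_2^2\left[w+2(\tau+2)^2-2\right].
\ee
We rearrange it as
\be\label{comb}
F=F_0+(\omega_1^2+\omega_2^2-22)\,F_1+(\omega_1^2-1)(\omega_2^2-1)\,F_2 ,
\ee
where both coefficients are nonnegative and
\be
\begin{aligned}
F_0&=130-372\tau+423\tau^2+640\tau^3-240\tau^4-108\tau^5+27\tau^6,\\
F_1&=6-8\tau+26\tau^2+16\tau^3-12\tau^4,\\
F_2&=2+4\tau+5\tau^2 .
\end{aligned}
\ee
All three polynomials are positive on $[-1,1]$. For $F_2$ the discriminant is
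negative. On $[0,1]$ the first three terms of $F_0$ and of $F_1$ form positive
quadratics, and the remaining terms have a nonnegative sum. On $[-1,0]$ the
first three terms are at least $925\tau^2$ and $40\tau^2$ respectively, while
the remaining terms are at least $-880\tau^2$ and $-28\tau^2$.

The values of $F_0$, $F_1$, $F_2$ at $\tau=-1,0,1$ are $(180,130,500)$,
$(12,6,28)$ and $(3,2,11)$. In each triple the middle value is the smallest. By
(\ref{comb}) the minimum test applies on $[-1,1]$, and (\ref{modes}) is proved.

As an example take the twisted $SU(2)$ torus of \cite{AFP}, for which
$n_1+n_2+n_3=0$, with equal radii and a common frequency $\omega$. It is closed,
and its growing mode has $p=2n_2$. In units $\omega=1$ we find
$F=(w-1)(w^2-3w-6)$ with $3w=\lambda^2-4$. This gives
\be
\lambda^2=\tfrac12\left(17-3\sqrt{33}\right)\omega^2<0 .
\ee

We now turn to two other classes of solutions.

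\emph{Every membrane (\ref{sol}) with $k=2$ is unstable at $p=n_1+n_2$.}

These tori are never closed. Put $r=\omega_1\omega_2$,
$\Sigma=\omega_1+\omega_2$ and $\lambda=\Sigma+\tau$. We have $n_1\cdot n_2=0$,
$G_{12}=-r$ and $\Pi_{12}=1$, while $q=-2r-2\Sigma\tau-\tau^2$ and
$\beta_a=-r-\omega_a\tau$. Thus
\be
E_p=q^3-4q(\beta_1^2+\beta_2^2+r^2)-16r\beta_1\beta_2
=-\tau^2\left[8(2r+\Sigma\tau)^2+\tau^2(14r+6\Sigma\tau+\tau^2)\right].
\ee
Set $\tau=-r/(\Sigma\xi)$, $\epsilon=r/\Sigma^2$ and $v=\xi(1-2\xi)$. The square
bracket becomes $r^2\xi^{-4}$ times the quartic
\be
\left(8v^2-5\epsilon v+\epsilon^2\right)+\epsilon\,\xi(4\xi-1)
=32\xi^4-32\xi^3+\dots+\epsilon^2 .
\ee
The left side is strictly positive for $\xi\ge1/4$, whereas the mean of the four
roots is $1/4$. They cannot all be real.

\emph{Every membrane (\ref{sol}) with $k=4$, $n_3=-n_1$, $n_4=-n_2$, $R_3=R_1$
and $R_4=R_2$ is unstable. For $\omega_1\ge\omega_2$ a growing mode occurs at
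$p=2n_1+n_2$.}

These tori are closed. Up to a unitary rotation they include the rigidly
rotating Hoppe-Nicolai torus \cite{HN}. We scale to $\omega_2=1$ and put
$\omega_1^2=\rho\ge1$. Then $G_{13}=-2\rho$, $G_{24}=-2$ and
$\Pi_{13}=\Pi_{24}=1$. The other off-diagonal entries are $G_{ab}=-\sqrt\rho$
and $\Pi_{ab}=1/2$. The exchange $1\leftrightarrow3$, $2\leftrightarrow4$ shows
that $E_p$ is even in $\lambda$.

At $\lambda=0$ we have $q=4\rho+1$ and $\beta=(2\rho,1,-2\rho,-1)$. On vectors
which are even and odd under the exchange, $M$ reduces to
\be
q\begin{pmatrix}1&-2\sqrt\rho\\-2\sqrt\rho&4\rho-3\end{pmatrix},\qquad
\begin{pmatrix}12\rho+1&-8\rho\\-8\rho&16\rho^2+24\rho-3\end{pmatrix}.
\ee
The first determinant is $-3q^2$ and the second is positive, so $E_p(0)<0$. For
real $\kappa$ the value $E_p(i\kappa)$ is real and grows as $\kappa^{14}$. Hence
$E_p$ has a nonzero imaginary root.

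\section{Winding Toroidal Membranes and Stability}

By the previous section, a stable torus (\ref{sol}) in at most six dimensions
must rotate in three planes and wind $X^-$. We show here that such tori exist.
Consider
\be\label{wind}
n_1=(1,0),\qquad n_2=(-1,0),\qquad n_3=(0,1),
\ee
with $R_1=R_2$. After scaling $R_3$ to one the solution is
\be\label{fam}
Z_1=\frac{c}{\sqrt2}\,e^{i(t+\sigma_1)},\qquad
Z_2=\frac{c}{\sqrt2}\,e^{i(t-\sigma_1)},\qquad
Z_3=e^{i(ct+\sigma_2)},\qquad c^2=\frac{2R_1^2}{R_3^2}.
\ee
Only the $\sigma_2$ cycle winds $X^-$. By a choice of the overall scale it wraps
the null circle of discrete lightcone quantization.

\emph{The membrane (\ref{fam}) is stable if and only if}
\be\label{window}
c_*^2\le c^2\le\frac{45}{4},\qquad
c_*^2=\min_{-1<\ell<1}\frac{4(\ell^3+3\ell^2+2\ell+2)}{(\ell+3)(1-\ell^2)^2}.
\ee
\emph{The lower threshold satisfies $5/2<c_*^2\le8/3$.}

The symmetries $(p,\lambda)\to(-p,-\lambda)$ and $\sigma_1\to-\sigma_1$,
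$Z_1\leftrightarrow Z_2$ allow us to take $p_1,p_2\ge0$. The sector $p=0$ has
already been treated. In this section we write
\be
x=p_1,\qquad y=cp_2,\qquad \eta=y-\lambda,\qquad q=x^2+y^2-\lambda^2 .
\ee
The data (\ref{defs}) are $\beta=(x-\lambda,-x-\lambda,c\eta)$, $G_{12}=-2$,
$G_{13}=G_{23}=-c$, $\Pi_{12}=1$ and $\Pi_{13}=\Pi_{23}=1/\sqrt2$. In the basis
$(1,1,0)/\sqrt2$, $(1,-1,0)/\sqrt2$, $(0,0,1)$ we obtain
\be\label{M3}
M=\begin{pmatrix}
q^2-4q-8\lambda^2&8x\lambda&-2c(x^2+\eta^2)\\
8x\lambda&q^2+4q-8x^2&-4cx\eta\\
-2c(x^2+\eta^2)&-4cx\eta&q^2-4c^2\eta^2
\end{pmatrix}.
\ee
Let $qD$ be the determinant of the upper $2\times2$ block. Using
$q=x^2+\eta^2+2\eta\lambda$ we find
\be\label{DE}
\begin{aligned}
D&=q(q+4)^2-16x^2q-8y^2(q+4),\\
E_p&=(q^2-4c^2\eta^2)D-4c^2\left[q\,(x^4+6x^2\eta^2+\eta^4-8x^2)
+4(x^2-\eta^2)^2\right].
\end{aligned}
\ee
By Sylvester's criterion the positivity test applies as soon as $q$, $M_{22}$,
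$D$ and $E_p$ are all positive at one real $\lambda$. We first treat the modes
which fix the two ends of the window.

\emph{The mode $p=(0,1)$.} With $\lambda=c\ell$ we have
\be\label{01}
E_p=-c^3\eta^3(q+4)\,Q(\ell),\qquad
Q=c^2(\ell+3)(1-\ell^2)^2-4(\ell^3+3\ell^2+2\ell+2).
\ee
The factor $q+4$ has real roots. The quintic takes the values
\be
Q(-3)=16,\qquad Q(-1)=-8,\qquad Q(0)=3c^2-8,\qquad Q(1)=-32 .
\ee
If $c^2>c_*^2$, then $Q$ is positive somewhere in $(-1,1)$. It changes sign five
times on the real line and has five simple real roots. If $c^2<c_*^2$, then
$Q<0$ on $[-1,1]$ and $|Q(0)|<8$. The minimum test then gives an instability.

The value at $\ell=0$ shows that $c_*^2\le8/3$. For $c^2=5/2$ and $|\ell|\le1$,
the inequality $(1-\ell^2)^2\le1-\ell^2$ gives
$-2Q\ge1+11\ell+39\ell^2+13\ell^3$. This is at least $1+11\ell+32\ell^2>0$ for
$\ell\ge-1/2$, and at least $1+11\ell+26\ell^2>0$ for $\ell\le-1/2$. Hence
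$c_*^2>5/2$.

\emph{The modes $p=(x,0)$ with $x\ge3$.} At $\lambda=0$ we have $q=x^2$ and
\be
M_{22}=x^2(x^2-4),\qquad D=x^2(x^2-4)^2,\qquad
E_p=x^4(x^2-4)\left[x^2(x^2-4)-4c^2\right].
\ee
For $c^2<45/4$ all these modes pass the positivity test. For $c^2>45/4$ and
$x=3$ the even polynomial $E_p$ is negative at zero, while
$E_p(i\kappa)\sim\kappa^{10}$. There is then a nonzero imaginary root.

This proves that (\ref{window}) is necessary. For the other modes we assume
$5/2<c^2<45/4$.

\emph{The modes $p=(1,0)$ and $p=(2,0)$.} With $W=\lambda^2$, eq.~(\ref{DE})
gives
\be\label{10}
\begin{aligned}
E_{(1,0)}&=(1-W)^2\left\{\left[(1-W)^2-4c^2W\right](9-W)+4c^2(W+3)\right\},\\
E_{(2,0)}&=W(4-W)\left\{\left[(4-W)^2-4c^2W\right](W-16)-4c^2(W+20)\right\}.
\end{aligned}
\ee
The first cubic has signs $+,-,+,-$ at $W=0,1,9,\infty$. The second has signs
$-,+,-,+$ at $W=0,4,16,\infty$. Each has three simple positive roots, and so all
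frequencies are real.

\emph{The mode $p=(1,1)$.} Here $q=1+2c\eta-\eta^2$ and
\be\label{11}
\begin{aligned}
E_p&=(1-\eta^2)\,O(\eta),\\
O&=(q+2c\eta)\left[q^2(q+8)-8c^2(q+4)\right]
+4c^2\left[q(\eta^2+7)+4(\eta^2-1)\right].
\end{aligned}
\ee
The polynomial $O$ is monic of degree eight. We evaluate it at seven points, in
increasing order:
\be
\begin{array}{c|c|c|c}
\eta&q&O&\text{sign}\\ \hline
c-\sqrt{c^2+5}&-4&-128\,(c\sqrt{c^2+5}+2)&-\\
c-\sqrt{c^2+1}&0&-32c^3\eta&+\\
0&1&9-28c^2&-\\
c&1+c^2&3c^8+14c^6-12c^4+18c^2+9&+\\
c+\sqrt{c^2+1}&0&-32c^3\eta&-\\
c+\sqrt{c^2+5}&-4&128\,(c\sqrt{c^2+5}-2)&+\\
2c+\sqrt{4c^2+1}&-2c\eta&-8c^2q^2&-
\end{array}
\ee
Together with $O(\pm\infty)=+\infty$ this gives eight simple real roots.

\emph{The mode $p=(2,1)$.} Here $q=4+2c\eta-\eta^2$. For $c\ge2$ we choose
$\eta=\sqrt2$ and put $z=2\sqrt2\,c\ge\sqrt{32}$. Then $q=2+z$ and
\be
D=8z^2-4z-56>0,\qquad E_p=z^2(14z-28)-240z-224\ge208z-1120>0 .
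\ee
For $c\le2$ we choose $\eta=2/\sqrt3$ and put $\zeta=\sqrt3\,c$, so that
$2.7<\zeta<3.5$. Then $q=\frac43(2+\zeta)$ and
\be
D=\tfrac{32}{27}\left[\zeta^2(9-\zeta)+18\zeta-44\right]>0,\qquad
E_p=\tfrac{512}{243}\left[\zeta^3(17-4\zeta)+(60\zeta^2-104\zeta-176)\right].
\ee
The two terms in the last bracket exceed $59$ and $-20$, so $E_p>0$. In both
cases $q>4$, and hence $M_{22}=(q-4)(q+8)>0$. The positivity test applies.

\emph{All remaining modes.} These have $p_2=1$ and $x\ge3$, or $p_2\ge2$. We
choose $\lambda=y/2$, so that $q=x^2+\frac34y^2>15/2$. The upper block of
(\ref{M3}) is
\be
q^2-6x^2-5y^2+\begin{pmatrix}2x^2&4xy\\4xy&2x^2+8y^2\end{pmatrix}
\ \ge\ q\left(q-\tfrac{20}{3}\right),
\ee
because the displayed matrix is positive semidefinite. Also
$M_{33}=q^2-c^2y^2$ and $M_{13}^2+M_{23}^2=4c^2(q^2-y^4/2)$. Thus $M>0$ provided
that
\be\label{suff}
q\left(q-\tfrac{20}{3}\right)\left(q^2-c^2y^2\right)
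>4c^2\left(q^2-\tfrac12y^4\right).
\ee

When $q\ge10$ we have $q(q-20/3)\ge q^2/3$, and (\ref{suff}) follows from
$q^2>c^2(y^2+12)$. For $p_2=1$ and $x\ge3$ we have $q\ge9+\frac34c^2>10$ and
\be
q^2-c^2(c^2+12)\ge81+\tfrac32c^2-\tfrac7{16}c^4>0 ,
\ee
since $c^2<12$. For $p_2\ge2$ we have $c^2\le q/3$ and $c^2y^2\le\frac49q^2$, so
that $c^2(y^2+12)\le\frac49q^2+4q<q^2$.

Only $p=(0,2)$ and $p=(1,2)$ can have $q<10$. For these two modes
$q\le3c^2+1\le\frac{17}{5}c^2$, whence $\frac12y^4=8c^4>\frac23q^2$. The right
side of (\ref{suff}) is then below $\frac49q^3$. The left side is at least
$\frac56\cdot\frac59\,q^3=\frac{25}{54}q^3$, which is larger.

We have shown that all frequencies are real for $c_*^2<c^2<45/4$. The roots of
each $E_p$ depend continuously on $c$, so they are also real at the two
endpoints. This completes the proof of (\ref{window}).

\section{Stability of Toroidal Bound States of $N$ $D_0$ Branes}

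For spheres the matrix fluctuation problem is a truncation of the membrane one
\cite{sphere}. For tori the entries of (\ref{L}) depend on $N$, and a separate
argument is needed. We regard the membrane as the case $N=\infty$. For fixed
winding vectors and fixed $p\ne0$, the quantities $K_p$ and $E_p$ depend
continuously on the radii and on $1/N$ near $1/N=0$. A nonreal root stays
nonreal under a small change of the coefficients. This gives at once:

\emph{For each unstable membrane of Sections III and IV, the solutions
(\ref{sol}) with the same winding vectors and sufficiently close radii are
unstable for all sufficiently large $N$.}

Stability is more delicate, because the number of sectors grows with $N$ and
multiple real roots might leave the real axis. We shall prove the following.

\emph{Let $c_*^2<c^2<45/4$. There are an integer $N_0$ and a neighbourhood $U$
of $(c/\sqrt2,c/\sqrt2,1)$ in $\mathbb R^3$ such that the solution (\ref{sol})
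with winding vectors (\ref{wind}) is stable for all $(R_1,R_2,R_3)\in U$ and all
$N_0\le N\le\infty$.}

We first treat large $p$, uniformly in $N$. We have $|\sn x|\le|x|$ and
$|\sn{x+y}|\le|\sn x|+|\sn y|$. Hence $\sqrt\Delta$ obeys the triangle
inequality, and
\be
\Delta(n_I+p)-\omega_I^2\ge\Delta(p)-2|\omega_I|\sqrt{\Delta(p)} .
\ee
The second term of (\ref{L}) is bounded by a constant times
$1+\sqrt{\Delta(p)}$. The third vanishes on $g^\perp$, and the term added in
(\ref{K}) is nonnegative. Therefore
\be
K_p(0)\ge\Delta(p)-C\left(1+\sqrt{\Delta(p)}\right),
\ee
where $C$ is independent of $p$ and $N$, and uniform for radii in a small
neighbourhood. For the vectors (\ref{wind}) and $|p_1|,|p_2|\le N/2$,
\be
\Delta(p)=R_3^2\sn{p_1}^2+(R_1^2+R_2^2)\sn{p_2}^2
\ge\frac4{\pi^2}\left[R_3^2p_1^2+(R_1^2+R_2^2)p_2^2\right].
\ee
The positivity test thus covers all $p$ outside a finite set which does not
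depend on $N$.

Within this finite set, every mode which passed the positivity test in Section
IV continues to pass it, since positive definiteness is an open condition. The
sector $p=0$ is stable for all $N$. Up to the symmetries used before, the second
of which now exchanges $R_1$ and $R_2$, there remain the four modes $(1,0)$,
$(0,1)$, $(1,1)$ and $(2,0)$.

Nonreal roots come in pairs. A real root of multiplicity $m$ therefore splits
into real roots whenever $m-1$ of these are known to be real. In particular
simple roots stay real. We now show that the symmetries of the Matrix model
supply enough real roots at each multiple one.

If $p=-n_I$, then $m_I=0$ and $m_J=d_{IJ}$. The only nonzero entry in row $I$ of
(\ref{L}) is then the diagonal one, $-(\lambda+\omega_I)^2$. This is the free
motion of the centre of mass, and it gives $E_p$ a real double root for all
radii and all $N$. For $p=(1,0)=n_1=-n_2$ it accounts for the two double roots
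$\lambda=\pm1$ in (\ref{10}). The other roots are simple.

For $p=(0,1)=n_3$ the same argument accounts for two of the three roots at
$\lambda=c$ in (\ref{01}). The other roots are simple. Indeed, at $q=-4$ one has
$cQ=-4(3\lambda+5c)$, so that $Q$ and $q+4$ share a root only for $c^2=9/4$,
which lies outside the window.

For $p=(1,1)$ the roots of $O$ in (\ref{11}) are simple. The only possible
multiple roots of $E_p$ are thus double roots at $\lambda=c\pm1$. The
complexified rotations $\delta Z_I=Z_J$, $\delta Z_{-J}=-Z_{-I}$ are modes with
$p=n_J-n_I$ and $\lambda=\omega_J-\omega_I$. Since $p=n_3+n_1=n_3-n_2$, they
provide the nonzero real roots $\omega_3+\omega_1$ and $\omega_3-\omega_2$, as
required.

For $p=(2,0)=n_1-n_2$ the only multiple root in (\ref{10}) is the double root
$\lambda=0$. For the vectors (\ref{wind}) we have
$\omega_1=\omega_2=R_3\sn1$, whatever the radii. The rotation
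$\delta Z_2=Z_1$, $\delta Z_{-1}=-Z_{-2}$ is therefore a null vector of $L(0)$.
It is orthogonal to $g$ and to $\Omega g$, which have only the components
$I=\pm3$. It is thus a null vector of $K_p(0)$, and $\lambda=0$ remains a root
of $E_p$.

Only finitely many conditions have been imposed on $U$ and $N_0$, and the
statement follows. It also shows that the equality $R_1=R_2$ is not needed for
the stability of the membrane.

\section{Conclusions}

We have extended the radial analysis of \cite{AFP} to all bosonic perturbations
of the rotating tori. Although all of these solutions are radially stable, every
closed one in six dimensions has an exponentially growing mode. In this respect
they differ from the round rotating sphere. Fully stable tori nevertheless exist
among those which wind the longitudinal direction, and six is the smallest
dimension in which the ansatz (\ref{sol}) allows them. They fill an open set of
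radii, and they give toroidal bound states of $N$ $D_0$ branes with an entirely
real bosonic spectrum for all large $N$. They are therefore natural backgrounds
for a one-loop quantization.

Our results are classical and concern the linearized equations. We have not
proved nonlinear stability or estimated $N_0$. We have also not classified the
winding tori with arbitrary $n_a$, nor decided whether some closed torus
rotating in four planes is stable. Formula (\ref{M}) reduces these last two
questions to the location of the roots of explicit polynomials.

\end{document}
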